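\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}

\newcommand{\STWkL}{\textsc{Spanning Tree with At Most $k$ Leaves}\xspace}
\newcommand{\R}{\mathcal{R}}

\title{Reconfiguration of Hamiltonian Paths and of Spanning Trees\\ with Few Leaves in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge flip replaces one edge of a spanning tree so as to obtain another spanning tree. Bousquet et al.~\cite{Leaves} proved that, for every fixed $k\ge3$, it is PSPACE-complete to decide whether two spanning trees are linked by edge flips that never create more than $k$ leaves. They left open the case $k=2$, that is, the reconfiguration of Hamiltonian paths.

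We show that the problem is PSPACE-complete for every $k\ge2$, even on graphs that are at the same time planar, bipartite, of maximum degree three and of bounded bandwidth.

We then prove that it is PSPACE-complete to decide whether a given edge belongs to the Hamiltonian cycle returned by Thomason's lollipop algorithm, even on cubic planar graphs of bounded bandwidth. This answers a question of Eppstein~\cite{Eppstein}.
\end{abstract}

\section{Introduction}

In a reconfiguration problem, we are given two solutions of a combinatorial problem and must decide whether small modifications can lead from one to the other through solutions only; see the surveys~\cite{Heuvel,Nishimura}. Here the solutions are spanning trees of a graph $G$. Two of them differ by an \emph{edge flip} if one is obtained from the other by deleting an edge and adding another. A \emph{transformation} is a sequence of spanning trees in which consecutive trees differ by an edge flip. Without further constraints a transformation always exists~\cite{Ito}. Bousquet, Ito, Kobayashi, Mizuta, Ouvrard, Suzuki and Wasa~\cite{Leaves} introduced the following constrained version.
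\medskip

\noindent
\STWkL\\
\textbf{Input:} A graph $G$ and spanning trees $T_1,T_2$ of $G$, each with at most $k$ leaves.\\
\textbf{Output:} Whether some transformation from $T_1$ to $T_2$ uses only trees with at most $k$ leaves.
\medskip

They proved that this problem is PSPACE-complete on general graphs for every $k\ge3$, and asked for the complexity of the case $k=2$, called \textsc{Hamiltonian Path Reconfiguration}. The same case was left open in their work on spanning trees of bounded maximum degree~\cite{Degree}, and the question was recently recalled by Kazazi~\cite{Kazazi}. The difficulty is that a Hamiltonian path can only be modified at its endpoints, and that each modification may reverse a long part of it.

\paragraph*{Our results.}
We settle the remaining case, and obtain hardness on a very restricted class of graphs for all $k$.

\begin{theorem}\label{thm:main}
For every $k\ge2$, \STWkL is PSPACE-complete, even restricted to planar bipartite graphs of maximum degree three and bounded bandwidth.
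\end{theorem}

The bound on the bandwidth does not depend on $k$. The range of $k$ and the degree bound are best possible, since the problem is trivial for $k\le1$ and for graphs of maximum degree two. The case $k=2$ also shows that the problem of~\cite{Degree} is PSPACE-complete for trees of maximum degree two.

Flips between Hamiltonian paths are also the steps of Thomason's \emph{lollipop algorithm}~\cite{Thomason}, which computes a second Hamiltonian cycle of a cubic graph from a first one (we recall it in Section~\ref{sec:lollipop}). This algorithm can take exponential time~\cite{Krawczyk,Cameron,BS}. Eppstein~\cite{Eppstein} asked how hard it is to compute its output by any method. Our construction gives the answer.

\begin{theorem}\label{thm:lollipop}
Deciding whether a given edge belongs to the cycle returned by the lollipop algorithm is PSPACE-complete, even restricted to cubic planar graphs of bounded bandwidth.
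\end{theorem}

In particular, computing this cycle is $\mathrm{FP}^{\mathrm{PSPACE}}$-complete under Turing reductions. Unless $\mathrm{P}=\mathrm{PSPACE}$, one cannot add ``bipartite'' to Theorem~\ref{thm:lollipop}: Bj\"orklund, Kaski and Nederlof~\cite{BKN} proved that the algorithm stops after a linear number of steps on cubic bipartite planar graphs.

\paragraph*{Related work.}
A flip at an endpoint of a path is known as a P\'osa rotation~\cite{Posa}, or as a backbite move. Sufficient conditions for these moves to connect all Hamiltonian paths are given in~\cite{Kazazi}. For paths that need not be spanning, reconfiguration by edge flips was shown to be NP-hard by Hanaka et al.~\cite{Hanaka}; Theorem~\ref{thm:main} makes it PSPACE-complete. PSPACE-completeness was known for other operations, namely sliding a non-spanning path~\cite{Sliding} and exchanging two edges of a Hamiltonian cycle~\cite{Takaoka}.

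Our reduction is unrelated to the one of~\cite{Leaves} and is self-contained, but it borrows several ideas. The tokens of Section~\ref{sec:tokens} are the usual duality between the spanning trees of a plane graph and those of its dual, as in Temperley's bijection~\cite{KPW}. A different local description of rotations, for bipartite Pfaffian graphs, appears in~\cite{BKN}. Our networks are in the spirit of the reversible gadget systems of Demaine, Hearn, Hendrickson and Lynch~\cite{DHHL}. We make a computation reversible by walking around its configuration tree, as Lange, McKenzie and Tapp~\cite{LMT} do. Finally, as in the work of Wrochna~\cite{Wrochna}, the bandwidth is bounded because the graph is laid out along the tape of a Turing machine.

\paragraph*{Definitions.}
The \emph{stretch} of an ordering of the vertices of a graph is the largest difference between the positions of two adjacent vertices. The \emph{bandwidth} is the minimum stretch of an ordering. If adjacent vertices are at distance at most $d$ in a cyclic ordering $v_1,\dots,v_n$, then the ordering $v_1,v_n,v_2,v_{n-1},\dots$ shows that the bandwidth is at most $2d$.

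Let $s$ be a vertex of a graph $H$. An \emph{$s$-path} is a Hamiltonian path of $H$ having $s$ as an endpoint. Its other endpoint is its \emph{free end}. We denote by $\R_s(H)$ the graph whose vertices are the $s$-paths, two of them being adjacent if they differ by an edge flip.

For $x\in\{0,1\}^m$, we write $x^{(i)}$ for the vector obtained from $x$ by changing its $i$-th bit.

\section{Spanning trees with few leaves}

This section is devoted to the proof of Theorem~\ref{thm:main}. A transformation can be guessed one tree at a time, so the problem is in PSPACE by Savitch's theorem.

The hardness proof goes as follows. We first observe that, in a plane graph, flips can be checked locally as long as one endpoint of the path stays on the outer face. This lets the free end imitate a ball rolling through a network of wires (Section~\ref{sec:networks}). We then build a network with two registers and two entrances, in which sending balls alternately through the two entrances simulates a Turing machine (Section~\ref{sec:reduction}). The entrances correspond to the two endpoints of the path. Last, we add a frame that prevents both endpoints from moving at the same time and uses up the $k-2$ other leaves (Section~\ref{sec:hardness}).

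\subsection{Flips and tokens}\label{sec:tokens}

\begin{remark}\label{rem:degree}
An $s$-path with free end $v$ has degree $d_H(v)-1$ in $\R_s(H)$.
\end{remark}

Indeed, let $P$ and $P-e+f$ be distinct $s$-paths, and let $v$ be the free end of $P$. Their free ends differ, since otherwise all degrees would agree and $e=f$. So $f=vu$ for some $u$, and $e$ must be the other edge at $u$ on the cycle of $P+f$. Conversely, every edge $f\notin P$ at $v$ gives an $s$-path in this way.

Let $H$ be a connected plane graph. A \emph{token placement} puts, for every inner face of $H$, a token on an edge of the boundary of this face, with no two tokens on the same edge.

\begin{lemma}\label{lem:tokens}
Let $s$ be a vertex of the outer face of $H$. Given a token placement, let $P$ be the spanning subgraph formed by the edges without a token. If $s$ and one other vertex have degree one in $P$ and all other vertices have degree two, then $P$ is an $s$-path.
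\end{lemma}

\begin{proof}
The graph $P$ is the disjoint union of a path starting at $s$ and of some cycles. Assume that $C$ is one of these cycles. The path contains $s$ and avoids $C$, so it lies outside $C$. Let $H'$ be the subgraph of $H$ drawn on or inside $C$, and let $n'$ be its number of vertices. It has exactly $n'$ edges of $P$, and some number $q$ of edges with a token. By Euler's formula, $H'$ has at least $q+1$ inner faces. They are inner faces of $H$ and their tokens lie on distinct edges of $H'$, a contradiction.
\end{proof}

We will use Lemma~\ref{lem:tokens} as follows. Suppose that the edges without a token form an $s$-path with free end $v$, and that a token lies on $vu$. Let $uv'$ be another edge of the face of this token, carrying no token and with $v'\ne s$. Then moving the token from $vu$ to $uv'$ is an edge flip, and it gives an $s$-path with free end $v'$.

\subsection{Networks}\label{sec:networks}

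A \emph{network} is a plane multigraph, possibly with loops, whose edges are polygonal lines. We call its vertices \emph{nodes}, its edges \emph{wires}, and the ends of its wires \emph{ports}. Two nodes $\ell$ and $r$, the \emph{terminals}, have degree one and are the unique leftmost and rightmost points of the drawing. Every other node is a \emph{merge} (degree three), a \emph{crossing} (degree four) or a \emph{switch} (degree five). The ports of a node of degree $d$ are numbered $0,\dots,d-1$ in cyclic order. The \emph{width} of a network is the maximum number of its points on a vertical line.

A \emph{state} is an orientation of the wires such that:
\begin{itemize}
\item the port of each terminal is outgoing;
\item every other node has exactly two incoming ports, and they are consecutive;
\item the incoming ports of a switch are not $4$ and $0$.
\end{itemize}
Given a state, the \emph{run} from a terminal is the following process. A ball leaves the terminal and travels along wires, reversing each wire that it uses: a port becomes incoming when the ball leaves by it, and outgoing when the ball arrives by it. If the ball arrives at a node by port $i$ and the other incoming port is $i+\varepsilon$, where $\varepsilon=\pm1$, then it leaves by port $i+2\varepsilon$ (modulo the degree). The incoming ports are then $i+\varepsilon$ and $i+2\varepsilon$, which are again consecutive. The run stops when the ball reaches a terminal. This can only be the terminal it started from, as the port of the other one remains outgoing. The run is \emph{valid} if it stops and never makes $4$ and $0$ the incoming ports of a switch.

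A switch is \emph{at rest} if its port $2$ is incoming. The following facts are immediate from the rule.

\begin{remark}\label{rem:nodes}
\leavevmode
\begin{enumerate}
\item[(i)] At a merge, the ball leaves by the only port that was outgoing.
\item[(ii)] At a crossing, the ball goes straight. So a crossing behaves like two wires that do not interact.
\item[(iii)] At a switch at rest, a ball arriving by port $1$ leaves by port $3$ and conversely, and the switch stays at rest. A ball arriving by port $2$ leaves by port $0$ if port $1$ is incoming, and by port $4$ if port $3$ is incoming.
\item[(iv)] If the ball leaves a node and next enters it by the same port, then it leaves by the port by which it previously arrived, and the node is restored.
\end{enumerate}
\end{remark}

A network is \emph{bicolored} if its wires are colored $A$ and $B$ so that the ports of a merge have the same color, and consecutive ports of a crossing or a switch have different colors, except for ports $4$ and $0$ of a switch.

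\begin{lemma}\label{lem:H}
Given a network $N$ of width $w$ and one of its states, we can construct in polynomial time a plane graph $H=H(N)$ with two vertices $\ell,r$ on its outer face. Given any state $\sigma$, we can compute in polynomial time a Hamiltonian path $P(\sigma)$ of $H$ from $\ell$ to $r$. They satisfy the following.
\begin{enumerate}
\item[(a)] The vertices $\ell$ and $r$ have degree two and all others have degree three. Some ordering of $V(H)$ that starts with $\ell$ and ends with $r$ has stretch $O(w)$.
\item[(b)] For every wire and each of its two directions, we can find an edge of $H$ that belongs to $P(\sigma)$ exactly when the wire has this direction in $\sigma$. In particular, distinct states give distinct paths.
\item[(c)] Suppose that the run from one terminal is valid and turns $\sigma$ into $\sigma'$, and let $s$ be the other terminal. Then the component of $P(\sigma)$ in $\R_s(H)$ is a path with ends $P(\sigma)$ and $P(\sigma')$. These are the only two Hamiltonian paths from $\ell$ to $r$ in this component.
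\end{enumerate}
If $N$ is bicolored, we can moreover make $H$ bipartite by subdividing some edges once. All the properties remain true, except that the new vertices have degree two.
\end{lemma}

The rest of this subsection proves Lemma~\ref{lem:H}. During the construction, the wires are oriented according to the given state $\sigma_0$.

\paragraph*{The spine.}
After a small perturbation, the nodes and the bends of the wires have distinct abscissas. The vertical lines through them cut the drawing into slabs, each containing at most $w$ disjoint segments. We draw a curve from $\ell$ to $r$, the \emph{spine}, which always moves to the right, passes through all nodes and avoids the bends. In each slab, it first goes below all the segments, then above all of them, and then to its exit point. So it crosses each segment of the slab between one and three times. We deform the plane along vertical lines to make the spine horizontal. It cuts the wires into \emph{arcs}, each lying above or below it, and each contained in two consecutive slabs.

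Consider a non-terminal node. In clockwise order, it has a first incoming port, a second incoming port, and then its outgoing ports. In a small disc around the node, we redraw the ends of the wires as disjoint spirals. The one of the first incoming port starts below the spine, all the others start above it, and each of them makes between one and three clockwise turns on its way out. This adds $O(1)$ intersections with the spine and ensures the following.
\begin{quote}
$(*)$ One incoming arc of the node is below the spine, and its other end is to the left of the node. All the other arcs of the node are above the spine, and their other ends are to the right of the node. At the node, the leftmost of these upper arcs is the incoming one.
\end{quote}

\paragraph*{Construction of $H(N)$.}
All the vertices of $H$ lie on the spine, and consecutive ones are joined by a \emph{spine edge}. The other edges are called \emph{chords}. Every arc becomes a chord. The vertices are the terminals and the following ones.
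\begin{itemize}
\item Suppose that a wire crosses the spine, arriving by an arc $\alpha$ and leaving by an arc $\alpha'$. We replace the intersection by two consecutive vertices: the end $p$ of $\alpha$ and the start $h$ of $\alpha'$. We order them so that $h$ lies between the two ends of $\alpha$. Either order keeps the drawing plane, since $\alpha$ and $\alpha'$ are on opposite sides of the spine.
\item Every non-terminal node is replaced by a \emph{block}. The block of a merge is a single vertex, which represents its three ports. The block of a crossing or a switch consists of consecutive vertices, one for each port. From left to right they follow the clockwise order of the ports, from the upper incoming port to the lower incoming port. We join the first and last of them by a new chord below the spine, so that the block induces a cycle.

In both cases, every outgoing arc starts at the vertex of its port. The upper incoming arc ends at a new vertex placed just left of the block, and the lower incoming arc ends at a new vertex placed just right of the block (see Figure~\ref{fig:block}).
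\end{itemize}

\begin{figure}[bt]
\centering
\begin{tikzpicture}[scale=.8]
\fill[black!12] (2,0) to[bend right=50] (6,0) -- cycle;
\draw[very thick] (-0.8,0)--(11.8,0);
\draw (5,0) to[bend left=50] (8,0);
\draw (4,0) to[bend left=50] (9,0);
\draw (3,0) to[bend left=50] (10,0);
\draw[dashed] (1,0) to[bend left=50] (11,0);
\draw (2,0) to[bend right=50] (6,0);
\draw[dashed] (0,0) to[bend right=50] (7,0);
\foreach \i in {2,...,6} {\fill (\i,0) circle (3pt);}
\foreach \i in {1,7} {\draw[fill=white] (\i,0) circle (3pt);}
\end{tikzpicture}
\caption{The block of a switch (black vertices) and its face. The spine is bold. The two incoming arcs are dashed and end at the white vertices.}
\label{fig:block}
\end{figure}

The graph $H$ is plane, $\ell$ and $r$ are on its outer face, and every vertex is incident to exactly one chord. There are $O(w)$ vertices per slab and every chord meets $O(1)$ slabs, so the order along the spine has stretch $O(w)$. This proves (a).

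\paragraph*{Basic properties of $H(N)$.}
The inner faces of $H$ are in bijection with the chords: the face of a chord is the one incident to it on the side of the spine. The face of the chord of a block is bounded by the cycle of this block.

A wire made of $q$ arcs corresponds to a walk
\[ h_0\,p_1\,h_1\,p_2\cdots p_q\,h_q, \]
where $h_0$ and $h_q$ are the vertices of its two ports, $h_{j-1}p_j$ is a chord and $p_jh_j$ is a spine edge. The vertex $h_j$ lies strictly between $h_{j-1}$ and $p_j$. For $j<q$ this is how we placed it, and for $j=q$ it follows from $(*)$. Hence $H$ is simple, and \emph{both $h_{j-1}p_j$ and $p_jh_j$ are on the boundary of the face of the chord $h_{j-1}p_j$}.

With a state $\sigma$ we associate the following token placement.
\begin{itemize}
\item If a wire has the same direction in $\sigma$ as in $\sigma_0$, the tokens of the faces of its chords are on the edges $h_{j-1}p_j$. Otherwise they are on the edges $p_jh_j$.
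\item The token of the face of a block is on the edge joining the vertices of the two incoming ports.
\end{itemize}
The tokens of a wire touch once each inner vertex of its walk and the vertex of its outgoing port. A merge or a terminal has exactly one outgoing port. So every vertex of $H$ is touched by exactly one token. By Lemma~\ref{lem:tokens}, the edges without a token form a Hamiltonian path from $\ell$ to $r$, which we call $P(\sigma)$. The edges $h_0p_1$ and $p_1h_1$ give (b).

\paragraph*{Runs and edge flips.}
We now prove (c), by letting the free end follow the ball. Initially both are at the terminal distinct from $s$.

Suppose that the ball enters a wire directed as in $\sigma_0$ and that the free end is $h_0$. For $j=1,\dots,q$, we move the token on $h_{j-1}p_j$ to $p_jh_j$. The free end is then $h_q$, and the tokens are those of the reversed wire. For a wire with the other direction, we perform these moves backwards.

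Suppose that the ball arrives at a non-terminal node by port $i$, and that the free end is the vertex $v_i$ of this port. At a merge there is nothing to do. At a crossing or a switch, the token of the block is on $v_iv_{i+\varepsilon}$, and we move it to $v_{i+\varepsilon}v_{i+2\varepsilon}$. The free end becomes the vertex of the port by which the ball leaves, and the token again joins the two incoming ports.

Each token stays on its own face and the free end never reaches $s$. By Lemma~\ref{lem:tokens}, we get a walk of positive length from $P(\sigma)$ to $P(\sigma')$ in $\R_s(H)$. Two consecutive flips move different tokens, so this walk never turns back. By Remark~\ref{rem:degree}, $\R_s(H)$ has maximum degree at most two, and every Hamiltonian path from $\ell$ to $r$ has degree one in it. So the walk is a path, it is a whole component, and none of its inner vertices is a path from $\ell$ to $r$.

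\paragraph*{Bipartiteness.}
Assume that $N$ is bicolored. Give the vertices $h_j$ of each wire the color of this wire, and its vertices $p_j$ the other color. This is well defined at merges and colors all of $H$. The edges of the walks of the wires are properly colored. So are the edges of the cycles of the blocks, except for the edge $v_4v_0$ of each switch. Therefore a monochromatic edge carries no token, either in a state or during a valid run. We subdivide each such edge once. The graph becomes bipartite, the stretch at most doubles, and the arguments above are unchanged. This completes the proof of Lemma~\ref{lem:H}.\qed

\subsection{The reduction}\label{sec:reduction}

\subsubsection{A computation that changes one bit at a time}

A family $(\varphi_1,\dots,\varphi_m)$ of formulas in $m$ Boolean variables is \emph{$c$-local} if each $\varphi_i$ is in disjunctive normal form, has at most $c$ occurrences of literals, and only uses variables of index $j$ with $|i-j|\le c$.

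\begin{lemma}\label{lem:machine}
There are a PSPACE-complete language $L$ and an integer $c$ such that, from a word $\omega$, we can compute in polynomial time two distinct vectors $z_0,z^*\in\{0,1\}^m$ and two $c$-local families $(\varphi_i)$ and $(\psi_i)$ with the following property. The vector $z_0$ is part of a periodic sequence $(z_t)_{t\in\mathbb Z}$ such that:
\begin{itemize}
\item for every $t$, $z_{t+1}=z_t^{(i)}$, where $i$ is both the unique index with $\varphi_i(z_t)=1$ and the unique index with $\psi_i(z_{t+1})=1$;
\item $z^*$ occurs in the sequence if and only if $\omega\in L$.
\end{itemize}
\end{lemma}

\begin{proof}
By padding, some PSPACE-complete language $L$ is decided by a deterministic one-tape Turing machine that only uses the $n$ cells holding its input and two end markers. We may assume that its head moves at every step, and that it accepts by erasing its tape and halting on the first cell in a special state. Let $C_0$ be the initial configuration on $\omega$ and $C^*\neq C_0$ be the accepting one.

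We regard as a configuration any word of length $n$ in which exactly one letter, the \emph{head letter}, is a pair formed by a state and a tape symbol, the other letters being tape symbols. A step of the machine rewrites a factor of length two containing the head letter. Let $\Lambda$ be the finite set consisting of these rewriting rules and their formal inverses. Consider the multigraph on the configurations with one edge for each step. Every configuration has at most one successor and $C^*$ has none. So the component $K$ of $C^*$ is a tree, and it contains $C_0$ if and only if $\omega\in L$.

\smallskip
\noindent\emph{Making the machine reversible.} We follow the idea of~\cite{LMT}. Define two permutations of the pairs $(C,\rho)$, where $C$ is a configuration and $\rho\in\Lambda$. The involution $J$ maps $(C,\rho)$ to $(\rho(C),\rho^{-1})$ if $\rho$ applies to $C$, and fixes it otherwise. The permutation $S$ replaces $\rho$ by the next rule in a fixed cyclic order of $\Lambda$. Let $F=S\circ J$. Both permutations preserve $V(K)\times\Lambda$. On this set, $S$ has one cycle for each vertex of $K$, and $J$ is a product of disjoint transpositions, one for each edge of $K$. As $K$ is a tree, multiplying by these transpositions one at a time always joins two distinct cycles. Hence $V(K)\times\Lambda$ is a single cycle of $F$. So, for a fixed rule $\rho_0$, the pair $(C^*,\rho_0)$ is in the orbit of $(C_0,\rho_0)$ if and only if $\omega\in L$.

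From now on we store $\rho$ in the head letter, and a \emph{word} means a pair $(C,\rho)$ written in this way. A \emph{move} is a pair $\mu=(j,u)$, where $u$ is a possible content of the cells $j-1,j,j+1$ (those that exist) with the head letter in cell $j$. On a word with this content, $F$ replaces $u$ by some $u'$ depending only on $\mu$, and changes nothing else. Each word contains the factor $u$ of exactly one move, in the cells of that move. Since $F$ is a bijection, it also contains the factor $u'$ of exactly one move.

\smallskip
\noindent\emph{Encoding by bits.} For each cell $j$, we take one bit for each letter and one \emph{marker} bit for each move $(j,u)$. This is a bounded number of bits per cell, and we list them cell by cell. A word is encoded by setting the bits of its letters to $1$ and all other bits to $0$. To perform a move $\mu$, we set its marker to $1$, change in increasing order the letter bits on which $u$ and $u'$ differ, and reset the marker to $0$. Doing so along the orbit of $(C_0,\rho_0)$ defines the sequence $(z_t)$, where $z_0$ encodes $(C_0,\rho_0)$. We let $z^*$ encode $(C^*,\rho_0)$. The second property follows.

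Suppose that the move $\mu=(j,u)$ consists of $q$ changes. For $0\le g\le q$, let $\pi_{\mu,g}$ be the conjunction that prescribes the values, after $g$ changes, of the letter bits of cells $j-1,j,j+1$ and of all markers of cells $j-2,\dots,j+2$. Whenever the $g$-th change of $\mu$ affects bit $i$, we put the term $\pi_{\mu,g-1}$ in $\varphi_i$ and the term $\pi_{\mu,g}$ in $\psi_i$. These families are $c$-local for a constant $c$.

It remains to check that $z_t$ satisfies only the intended terms. Call $\pi_{\mu,g}$ \emph{first} if $g=0$, \emph{last} if $g=q$, and \emph{inner} otherwise. If $z_t$ encodes a word, it satisfies exactly one first term, exactly one last term, and no inner term. Otherwise $z_t$ is in the middle of a move $\mu=(j,u)$, whose marker is the only one equal to $1$. It then satisfies exactly one inner term, because the inner terms of $\mu$ are distinct assignments of the same bits. Assume that it also satisfies the first or last term of a move at a cell $j'$. Then the bit of a head letter is equal to $1$ in a cell at distance at most one from $j'$. This cell is at distance at most one from $j$, so $|j-j'|\le2$. But then the term requires the marker of $\mu$ to be $0$, a contradiction.
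\end{proof}

\subsubsection{A network with two registers}

\begin{lemma}\label{lem:network}
Fix $c$, and let $(\varphi_i)$ and $(\psi_i)$ be $c$-local families in $m$ variables. We can construct in polynomial time a bicolored network of bounded width with distinct states $\sigma(x,y)$, for $x,y\in\{0,1\}^m$, each computable in polynomial time, such that:
\begin{itemize}
\item if $i$ is the least index with $\varphi_i(y)=1$, the run from $\ell$ is valid and turns $\sigma(x,y)$ into $\sigma(x^{(i)},y)$;
\item if $i$ is the least index with $\psi_i(x)=1$, the run from $r$ is valid and turns $\sigma(x,y)$ into $\sigma(x,y^{(i)})$.
\end{itemize}
\end{lemma}

\begin{proof}
Up to increasing $c$, we may assume that every formula has a term (add a contradictory one) and that every term has a literal. By Remark~\ref{rem:nodes}(ii), we can ignore crossings until we draw the network.

\smallskip
\noindent\emph{Rings.} A \emph{ring} is a directed cycle of wires that passes through one merge and through any number of switches, using ports $1$ and $3$ of each. The third wire of the merge is incoming, and is called the \emph{stem} of the ring. Suppose that all switches of the ring are at rest and that the ball arrives by the stem. By Remark~\ref{rem:nodes}(i) and~(iii), it goes once around the ring, reversing it, and leaves by the stem. We take one ring for each bit of $x$ and one for each bit of $y$. The direction of the ring is the value of the bit.

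\smallskip
\noindent\emph{Programs.} The \emph{lower program} evaluates the terms of $\varphi_1(y),\dots,\varphi_m(y)$ in this order. It consists of at most three parallel lanes directed from left to right: from top to bottom, the \emph{success}, \emph{test} and \emph{failure} lanes. Initially there is only the test lane, which comes from $\ell$.
\begin{itemize}
\item For each literal of the current term, say on bit $j$ of $y$, the test lane enters port $2$ of a new switch on the ring of this bit. Of the two ports $0$ and $4$, the one by which the ball leaves when the literal is true continues the test lane. The other one joins the failure lane at a merge, or starts this lane if it is absent.
\item At the end of a term, the test lane joins the success lane at a merge, or starts this lane if it is absent. The failure lane becomes the test lane.
\item At the end of $\varphi_i$, the success lane leaves the program and becomes the stem of the ring of bit $i$ of $x$.
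\end{itemize}
After $\varphi_m$, the test lane becomes the stem of a small dummy ring. The \emph{upper program} is defined in the same way. It starts at $r$, evaluates the formulas $\psi_i(x)$, and leads to the rings of $y$. In the state $\sigma(x,y)$, the rings are directed according to $x$ and $y$, the dummy rings have a fixed direction, and the programs are directed forwards. All switches are then at rest.

Consider the run from $\ell$, and let $i$ be the least index with $\varphi_i(y)=1$. The ball goes through the lower program, visiting each of its nodes at most once, and reaches the ring of bit $i$ of $x$. The switches of this ring belong to the upper program, so they are at rest. The ball reverses the ring and comes back along the stem. By Remark~\ref{rem:nodes}(iv), it then retraces its route to $\ell$ and restores the lower program. This run is valid and ends in $\sigma(x^{(i)},y)$. The run from $r$ is symmetric.

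\smallskip
\noindent\emph{The drawing.} The lower program, its dummy ring and the rings of $x$ get color $A$. All other wires get color $B$. The condition on colors holds at merges and switches. So it suffices to draw the network with bounded width in such a way that wires of the same color never cross.

The ring of bit $j$ of $y$ is the boundary of a thin neighborhood of the polygonal line through
\[ (j,-1),\qquad (j-c-1,-2),\qquad (j+c,-3), \]
with its merge at the top. These lines are horizontal translates of one descending line, so the rings are disjoint. The rings of $x$ are their mirror images in the horizontal axis.

The lower program lies in a thin band that starts at $(0,-4)$ and always moves to the right. In the strip between abscissas $i-1$ and $i$, the band zigzags between heights $-4$ and $-3/2$, making one pass for each occurrence of a literal in $\varphi_i$. Suppose that this literal concerns bit $j$. Since $|i-j|\le c$, the second segment of the $j$-th polygonal line spans the whole strip. So the pass meets the two sides of the ring along this segment, and we put the switch where the test lane meets one of them. By Remark~\ref{rem:nodes}(iii), a ball arriving by port $2$ branches towards the side of the band from which the ring arrives. The two sides of the ring cross the band in opposite directions. We can therefore choose the one for which the ball takes the upper branch exactly when the literal is true. With this choice, the lanes never cross each other.

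Near abscissa $i$, the success lane leaves the top of the band and goes almost vertically up to the merge near $(i,1)$. It meets no other wire of color $A$ on its way. The upper program is drawn symmetrically, starting at $(0,4)$. We join $\ell=(-c-2,-4)$ to $(0,-4)$ by a segment, and $r=(m+c+2,5)$ to $(0,4)$ through the point $(-1,5)$. After a small perturbation, we put a crossing at every remaining intersection of two wires. These two wires always have different colors. A vertical line meets $O(c)$ rings, at most two bands and $O(1)$ other wires, each $O(1)$ times. So the width is bounded.
\end{proof}

\subsection{Reconfiguration hardness}\label{sec:hardness}

Let $\omega$ be a word. We apply Lemmas~\ref{lem:machine}, \ref{lem:network} and~\ref{lem:H} in turn, and obtain a bipartite plane graph $H$ of maximum degree three. Let
\[ P_1=P(\sigma(z_0,z_0)),\qquad P_2=P(\sigma(z^*,z^*)), \]
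and let $\R$ be the union of the graphs $\R_\ell(H)$ and $\R_r(H)$.

\begin{lemma}\label{lem:union}
The paths $P_1$ and $P_2$ are in the same component of $\R$ if and only if $\omega\in L$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of all states $\sigma(z_t,z_t)$ and $\sigma(z_{t+1},z_t)$, for $t\in\mathbb Z$. By Lemmas~\ref{lem:machine} and~\ref{lem:network}, both runs are valid from every state of $\Sigma$, and they exchange these states as follows:
\[
\cdots\ \overset{r}{\longleftrightarrow}\ \sigma(z_t,z_t)\ \overset{\ell}{\longleftrightarrow}\ \sigma(z_{t+1},z_t)\ \overset{r}{\longleftrightarrow}\ \sigma(z_{t+1},z_{t+1})\ \overset{\ell}{\longleftrightarrow}\ \cdots
\]
By Lemma~\ref{lem:H}(c), each arrow gives a whole component of $\R_\ell(H)$ or of $\R_r(H)$. The only vertices common to these two graphs are the Hamiltonian paths from $\ell$ to $r$, and the ones lying in our components are the paths $P(\sigma)$ with $\sigma\in\Sigma$. So the union of these components is the component of $P_1$ in $\R$. By Lemma~\ref{lem:H}(b), it contains $P_2$ if and only if $\sigma(z^*,z^*)\in\Sigma$, that is, if and only if $z^*$ occurs in $(z_t)$.
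\end{proof}

\paragraph*{Construction of $G$.}
Fix $k\ge2$. The \emph{frame} $Z$ consists of two new vertices $a$ and $b$, two internally disjoint paths $Z_1,Z_2$ from $a$ to $b$ of the same length $q\in\{2k,2k+1\}$, and $k-2$ pendant vertices. These are attached to the vertices of $Z_1$ at distance $2,4,\dots,2(k-2)$ from $a$. The graph $G$ is the union of $H$, $Z$ and the two edges $a\ell$ and $br$. We choose the parity of $q$ so that $G$ is bipartite.

The graph $G$ has maximum degree three, and it is planar since $\ell$ and $r$ are on the outer face of $H$. List the vertices of $H$ as in Lemma~\ref{lem:H}(a), and then those of $Z$ by increasing distance from $b$ in $Z$. In this cyclic ordering, adjacent vertices are at bounded distance. So the bandwidth of $G$ is bounded by a constant independent of $k$.

Let $f_a$ be the edge of $Z_1$ at $a$, and $f_b$ be the edge of $Z_2$ at $b$. For an $\ell$-path $P$ and an $r$-path $P'$ of $H$, we define the spanning trees
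\[ T_\ell(P)=P+a\ell+(Z-f_a),\qquad T_r(P')=P'+br+(Z-f_b). \]
Each has exactly $k$ leaves: the pendant vertices, one endpoint of the deleted edge, and the free end of the path. Our instance is $(G,T_\ell(P_1),T_\ell(P_2))$, and it is computed in polynomial time. Together with Lemma~\ref{lem:union}, the next lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:frame}
There is a transformation from $T_\ell(P_1)$ to $T_\ell(P_2)$ through trees with at most $k$ leaves if and only if $P_1$ and $P_2$ are in the same component of $\R$.
\end{lemma}

\begin{proof}
For a spanning tree $T$ of $G$, let $T[H]$ be its subgraph induced by $V(H)$. Note that $T$ contains $a\ell$ or $br$.

\begin{claim}\label{clm:frame}
Let $T$ have at most $k$ leaves. If $a\ell\in T$, then $T[H]$ is an $\ell$-path. If $br\in T$, then $T[H]$ is an $r$-path.
\end{claim}

\begin{proof}
Every edge of $Z_i$ has an endpoint that is an inner vertex of $Z_i$ and has degree two in $G$. If the edge is not in $T$, this endpoint is a leaf. Since $T$ misses an edge of the cycle $Z_1\cup Z_2$, it has at least $k-1$ leaves in $Z$, and so at most one in $H$.

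Suppose that $T$ contains only one of the two edges, say $a\ell$. Then $T[H]$ is a tree, and each of its leaves other than $\ell$ is a leaf of $T$. So $T[H]$ is an $\ell$-path.

Suppose that $T$ contains both edges. If $T[H]$ were disconnected, it would have two components, each attached to the rest of $T$ by a single edge. Each would contain a leaf of $T$, which is impossible. So $T[H]$ is a tree, and $T$ misses an edge of $Z_1$ and an edge of $Z_2$. Then $T$ has $k$ leaves in $Z$ and none in $H$. Hence $T[H]$ is a Hamiltonian path from $\ell$ to $r$.
\end{proof}

\noindent($\Rightarrow$) Let $T$ and $T'$ be consecutive trees of the transformation, with $T[H]\ne T'[H]$. By Claim~\ref{clm:frame}, $T[H]$ and $T'[H]$ have the same number of edges, so both edges of the flip are in $H$. Thus $T$ and $T'$ both contain $a\ell$ or both contain $br$. By Claim~\ref{clm:frame} again, $T[H]$ and $T'[H]$ are adjacent in $\R_\ell(H)$ or in $\R_r(H)$. So the transformation gives a walk from $P_1$ to $P_2$ in $\R$.

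\smallskip
\noindent($\Leftarrow$) For $s\in\{\ell,r\}$, an edge $PP'$ of $\R_s(H)$ gives an edge flip between $T_s(P)$ and $T_s(P')$. It remains to link $T_\ell(P)$ to $T_r(P)$ when $P$ goes from $\ell$ to $r$. We first replace $f_b$ by $br$, which gives a spanning tree with $k$ leaves, all in $Z$. We then replace $a\ell$ by $f_a$.
\end{proof}

\section{The lollipop algorithm}\label{sec:lollipop}

The input of the lollipop algorithm is a cubic graph $G$, a Hamiltonian cycle $C$, a vertex $s$ and an edge $e$ of $C$ at $s$. Deleting the other edge of $C$ at $s$ gives an $s$-path. The algorithm repeatedly performs the unique flip between $s$-paths that keeps $e$ and does not undo the previous flip. It stops as soon as the free end is again a neighbor of $s$, and returns the Hamiltonian cycle obtained by joining the free end to $s$.

Only one endpoint moves here. So we modify the network in order to make a single run perform the whole computation.

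\begin{proof}[Proof of Theorem~\ref{thm:lollipop}]
The algorithm uses polynomial space, so the problem is in PSPACE. For the hardness, we start from a word $\omega$ and the network given by Lemmas~\ref{lem:machine} and~\ref{lem:network}. We detach the two programs from the terminals and make three changes.
\begin{itemize}
\item At the beginning of the lower program, we insert a formula $\varphi_0$ with two terms, expressing that $y=z_0$ or $y=z^*$. Its success lane leads to $r$.
\item We join the entrances of the two programs by a wire, the \emph{link}.
\item The wire of $\ell$ becomes the stem of a new dummy ring.
\end{itemize}
Colors are no longer needed, so any two wires may cross. Each term of $\varphi_0$ is drawn along a horizontal line at a height between $-3$ and $-2$, which meets all rings of $y$ in order. A bounded number of further wires, each with a bounded number of bends, make the remaining connections. So the new network $N'$ has bounded width.

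For $y\in\{z_0,z^*\}$, we define a state $\tau(x,y)$ as follows. Direct the rings according to $x$ and $y$, and direct both programs forwards. A ball entering the lower program would now be led to $r$. Reverse its route, and direct the link towards the upper program.

Consider the run from $r$ in the state $\tau(z_1,z_0)$. By Remark~\ref{rem:nodes}(iv), the ball follows the reversed route and restores the lower program. It then takes the link to the upper program, which changes $y$ from $z_0$ to $z_1$, and it comes back along the link. From then on it visits the two programs alternately. If $x=y=z_t\notin\{z_0,z^*\}$, the next two visits change $x$ and then $y$ to $z_{t+1}$, as in Lemma~\ref{lem:network}. Let $t$ be the least positive integer with $z_t\in\{z_0,z^*\}$, which exists by periodicity. When $x=y=z_t$, the lower program leads the ball to $r$. So the run is valid and ends in $\tau(z_t,z_t)$. Since each vector of the sequence determines the next one, $z_t=z^*$ if and only if $\omega\in L$.

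Let $H=H(N')$, without subdivisions, and let $G=H+\ell r$. By Lemma~\ref{lem:H}, $G$ is cubic and planar. Reading the ordering of Lemma~\ref{lem:H}(a) cyclically shows that it has bounded bandwidth. We run the lollipop algorithm on the cycle $P(\tau(z_1,z_0))+\ell r$, with $s=\ell$ and $e$ the spine edge at $\ell$.

The flips that imitate the run in the proof of Lemma~\ref{lem:H} keep $e$, and none of them undoes the previous one. The neighbors of $\ell$ in $G$ are $r$, the other endpoint of $e$, and the vertex $p_1$ of the wire of $\ell$. The second is never the free end because $e$ stays in the path. Neither is the third, because the free end is always one of the vertices $h_j$ of a wire. So the algorithm performs exactly these flips, and returns $P(\tau(z_t,z_t))+\ell r$.

Choose a bit on which $z_0$ and $z^*$ differ, and a wire of the corresponding ring of $y$. Lemma~\ref{lem:H}(b) gives an edge that belongs to the returned cycle if and only if $z_t=z^*$, that is, if and only if $\omega\in L$.
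\end{proof}

\section{Still open}

Our proofs leave the following questions unanswered.
\begin{itemize}
\item Is \textsc{Hamiltonian Path Reconfiguration} PSPACE-complete on induced subgraphs of the square grid?
\item Our bound on the bandwidth depends on a Turing machine and is large. What is the smallest bandwidth, or treewidth, for which the problem is hard?
\item Theorem~\ref{thm:lollipop} concerns the particular cycle found by the lollipop algorithm. How hard is it to find an arbitrary second Hamiltonian cycle in a cubic planar graph?
\end{itemize}

\end{document}
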